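# The Complete List of $W_3$-like Strings from Free Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract:**

We determine all nilpotent BRST charges, built from free boson currents and the ghosts of spins two and three, which extend the Virasoro charge and whose spin-three current has nonzero norm. We assume no closed algebra, no classical limit and no Ansatz for the couplings. This gives the general solution of the equations of Figueroa-O'Farrill, Hull, Palacios and Ramos. Besides the critical and noncritical $W_3$ strings based on Romans' realizations there is exactly one further family, with $2\lfloor D/2\rfloor-3$ members for each number $D\ge4$ of bosons. In every case the cubic term of the spin-three current factorizes modulo the Virasoro constraint. It follows that the magic realizations cannot be rescued by any coupling to further bosons.

## 1. Introduction

A string of $W_3$ type is specified by a nilpotent BRST charge for two constraints $T$ and $W$, of spins two and three. With free bosons as matter, two constructions are known. In the critical one, Romans' realization of $W_3$ at central charge 100 [3] is inserted into the charge of Thierry-Mieg [2]. In the noncritical one [4,5], two commuting copies of $W_3$ with $c_++c_-=100$ are combined into $T=T_++T_-$ and $W=W_++iW_-$. The second construction shows that $T$ and $W$ need not form a closed algebra.

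Classically there are more possibilities. The $w_3$ algebra has four "magic" realizations, with 5, 8, 14 and 26 bosons [6,3]. They do not lift to the quantum algebra [7,8,9], and Lu et al. [10] found that the five-boson realization admits no quantum BRST charge, whatever corrections are allowed.

Figueroa-O'Farrill, Hull, Palacios and Ramos [1] asked which other free boson currents admit a BRST charge. Taking $W$ to be primary with nonzero norm, they reduced the question to polynomial equations in roughly $D^3/6$ unknowns. Under several Ansätze they found only the two known constructions, and they excluded the magic realizations, both alone and with certain couplings to a Liouville sector. They left the general solution open, and to our knowledge it has remained so.

Here we find it. We first show that every charge extending the Virasoro charge, with arbitrary ghost dependence, is conjugate to one of the form studied in [1]. We then prove that, up to orthogonal transformations and rescalings of $W$, the solutions with nonzero norm are:

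1. Romans' realizations with central charge 100;
2. noncritical strings made of two Romans realizations, with $c_\pm\neq50$;
3. a family $\mathcal G(d_1,d_3,r)$, defined in section 3.4, in which the two sectors of the noncritical string are replaced by a single one over the dual numbers.

The passage to dual numbers is the Galilean contraction, which is well known for W-algebras [11,12]. Free field realizations of the Galilean $W_3$ algebra are given in [13,14]. We expect the smallest member of our family to be a specialization of Radobolja's four-boson realization [14], and we claim no novelty for it as a realization. What is new is that the family solves the equations of [1] and that the list is complete. Our classical equation generalizes the eiconal equation for cubics studied by Cartan and Tkachev [15], and section 3.2 adapts the Peirce decomposition of Jordan theory.

Section 2 reduces the problem to four algebraic equations. Section 3 solves them, and section 4 discusses what remains open.

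## 2. The general BRST charge

Let $V$ be a complex vector space of dimension $D$ with a nondegenerate symmetric form $(\ ,\ )$. Let $J$ be a $V$-valued current with $(x,J)(z)\,(y,J)(w)=(x,y)/(z-w)^2+\cdots$, and put

$$T=\tfrac12(J,J)+(a,\partial J),\qquad c_m=D-12(a,a)=100 .\tag{1}$$

The ghosts $(b,c)$ and $(\beta,\gamma)$ have weights $(2,-1)$ and $(3,-2)$. Fields are normal-ordered polynomials in $J$, the ghosts and their derivatives, and $\equiv$ means equality modulo total derivatives. We write $L_n$ for the modes of $T+T_{\beta\gamma}$, where $T_{\beta\gamma}=-3\beta\partial\gamma-2\partial\beta\gamma$. The Virasoro charge is $Q_0=\oint c(T+T_{\beta\gamma}+\frac12T_{bc})$.

As in [1], the *degree* is the $(\beta,\gamma)$ ghost number. A *$W_3$-like charge* is any nilpotent $Q=\oint j$, with $j$ of weight one and ghost number one, whose part of degree zero is $Q_0$. A field of ghost number one and degree $k$ has weight at least $k^2-2k-1$, so $Q=Q_0+Q_1+Q_2$.

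For fields $\Phi$ and $\Theta$ of weights $1$ and $-1$ not containing $b,c$, the graded brackets with $Q_0$ are

$$\Big[Q_0,\oint\Phi\Big]=\oint\sum_{n\ge1}\frac{\partial^{n+1}c\,L_n\Phi}{(n+1)!},\qquad 
\Big[Q_0,\oint b\Theta\Big]=\oint\Big(L_{-2}\Theta-\sum_{n\ge1}\frac{b\,\partial^{n+1}c\,L_n\Theta}{(n+1)!}\Big).\tag{2}$$

We shall also use $L_1\partial\gamma=-4\gamma$, $L_1\partial^2\gamma=-6\partial\gamma$ and $L_1(k,J)=-2(a,k)$.

*2.1. Reduction to a primary current*

Conjugation by $\exp\oint b\Theta$, with $\Theta$ of degree one, fixes $Q_0$ and shifts $Q_1$ by a term of the second type in (2). We use this freedom to simplify $Q_1$. Counting weights and integrating by parts,

$$Q_1=\oint\big[\Phi+b\,(c\Psi_0+\partial c\,\Psi_{-1}+\partial^2c\,\Psi_{-2})\big],$$

where $\Phi$ and $\Psi_h$ contain no $b,c$, and $\Psi_h$ has weight $h$.

For $n=-1,0$ the total Virasoro mode $\{Q_0,b_n\}$ commutes with $Q_1$, so $Q_0$ commutes with $\{Q_1,b_n\}$. An operator of nonzero weight that commutes with both $Q_0$ and $b_0$ vanishes. Applied to $\{Q_1,b_{-1}\}=\pm\oint b\Psi_0$, this gives $\Psi_0=0$.

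Next, $\{Q_1,b_0\}=\pm\oint b\Psi_{-1}$, so (2) gives $L_{-2}\Psi_{-1}\equiv0$. Write $\Psi_{-1}=\gamma(k,J)+\lambda\partial\gamma$. The term $\gamma(J,J)(k,J)$ in $L_{-2}\Psi_{-1}$ forces $k=0$, and the term $\partial\gamma(J,J)$ then forces $\lambda=0$. Finally $\Psi_{-2}$ is a multiple of $\gamma$, and we remove it by conjugating with $\Theta\propto\partial\gamma$.

We are left with

$$\Phi\equiv\gamma W+\beta\gamma\partial\gamma\,(k,J)+\lambda\,\beta\gamma\partial^2\gamma ,$$

with new $k,\lambda$ and with $W$ a matter field of weight three. The field $\Theta_k=\gamma(k,J)-\frac12(a,k)\partial\gamma$ is primary, and $L_{-2}\Theta_k$ contains $3\beta\gamma\partial\gamma(k,J)$. A second conjugation therefore removes the middle term without reintroducing $b,c$. The term $-3\lambda\,\partial^2c\,\beta\gamma\partial\gamma$ in $[Q_0,Q_1]$ now gives $\lambda=0$, and the remaining terms give $L_nW=0$ for $n\ge1$.

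Thus we may take $Q_1=\oint\gamma W$ with $W$ primary. The same computation shows that no nonzero $\Theta$ preserves this form, so $W$ is determined by $Q$.

*2.2. The nilpotency condition*

Write $W(z)W(w)=\sum_n(W_{(n)}W)(w)/(z-w)^{n+1}$, and call $\nu=W_{(5)}W$ the norm of $W$. The most general $Q_2$ is $\oint(b\,\Xi+\lambda\,b\partial b\,c\,\gamma\partial\gamma)$, with $\Xi$ free of $b,c$. Since $Q_1^2=-\{Q_0,Q_2\}$ contains no $c$, the argument with $b_{-1}$ gives $\lambda=0$. By (2), $\Xi$ is primary and $Q_1^2=-\oint L_{-2}\Xi$.

Now $\Xi=\frac12\gamma\partial\gamma\,S+\gamma\partial^2\gamma\,(k,J)+\cdots$, where the omitted terms do not contain $J$. The term $\beta\gamma\partial\gamma\partial^2\gamma(k,J)$ in $L_{-2}\Xi$ forces $k=0$, and then $L_1\Xi=0$ gives $L_1S=0$. The terms without $\beta$ are bilinear in $\gamma$, so we may evaluate them on $\gamma=\theta_0+\theta_1z$ with odd constants $\theta_i$. Skew-symmetry of the OPE gives $[\oint zW,\oint W]=\frac12\oint W_{(1)}W$, and we obtain

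$$W_{(1)}W\equiv L_{-2}S\qquad\text{for a quasi-primary }S\text{ of weight two.}\tag{3}$$

Conversely, assume (3), and put $Z=W_{(3)}W$ and $\sigma=L_2S$. By skew-symmetry $W_{(4)}W=0$ and $W_{(2)}W=\frac12\partial Z$. Hence $Z$, $W_{(1)}W-\frac3{20}\partial^2Z$ and $L_{-2}S-\frac3{10}\partial^2S$ are quasi-primary. The last two differ by a total derivative, so they are equal. Applying $L_2$ to this equality once and twice gives

$$Z=17S+\tfrac5{16}\sigma T,\qquad \nu=\tfrac{87}{8}\sigma .\tag{4}$$

If $\nu\neq0$ we may rescale to $\nu=100/3$. Then $S=\frac{16}{261}T+\frac1{17}X$ and $Z=2T+X$ with $X$ primary, and the OPE is equation (16) of [1] with no primary of weight four. It is shown in section 2 of [1] that for such an OPE the charge $Q_0+Q_1+Q_2$ is nilpotent, with $Q_2$ given by equation (17) there. So for $\nu\ne0$, condition (3) is necessary and sufficient.

*2.3. The algebraic equations*

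The cubic coupling in $W$ defines a commutative product on $V$ for which $(xy,z)$ is totally symmetric. Let $R_x$ be multiplication by $x$, put $A=R_a$, and define $\tau\in V$ by $(\tau,x)=\operatorname{tr}R_x$. Throughout, $x^2$ means the product $xx$, also for $x=a$ and $x=J$. As in [3,1], the conditions $L_1W=L_2W=0$ say that

$$W=\tfrac16(J,J^2)+\tfrac12\big(J,(A+2F)\partial J\big)+\tfrac16(a^2-2Fa,\partial^2J)\tag{5}$$

for an antisymmetric operator $F$ obeying

$$\tau=4a^2+16Fa .\tag{6}$$

Similarly $S=(J,\varepsilon J)+2(\varepsilon a,\partial J)$ for a symmetric operator $\varepsilon$, and $\sigma=\operatorname{tr}\varepsilon-12(a,\varepsilon a)$. We introduce the operator-valued form and the wedge

$$\langle x,y\rangle=(x,\varepsilon y)+(x,y)\,\varepsilon,\qquad (x\wedge y)z=\langle y,z\rangle x-\langle x,z\rangle y ,$$

and the symmetric operators $B$ and $\kappa$ given by $Bx=\langle a,x\rangle a$ and $(x,\kappa x)=\operatorname{tr}R_x^2$.

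The variational derivatives of $\oint W$ and $\oint zW$ are $G=\frac12J^2+2F\partial J$ and $zG-(\frac12A-F)J$. Single contractions therefore contribute $(G,\,G-(A-2F)\partial J)$ to $W_{(1)}W$, modulo total derivatives. Double contractions of the cubic terms contribute $-\frac14(\partial J,\kappa\,\partial J)$. All other contributions are linear in $J$ and so are total derivatives. Thus

$$\begin{aligned}W_{(1)}W&\equiv\tfrac14(J^2,J^2)+\tfrac12\big(J^2,(6F-A)\partial J\big)-\big(\partial J,(8F^2+[A,F]+\tfrac14\kappa)\partial J\big),\\
L_{-2}S&\equiv\tfrac12(J,J)(J,\varepsilon J)+\big(\langle J,J\rangle a,\partial J\big)+\big(\partial J,(B-\varepsilon)\partial J\big).\end{aligned}$$

The quartic terms must agree, the cubic terms must differ by a closed one-form on $V$, and the quadratic terms must agree. This gives

$$x\,x^2=\langle x,x\rangle x,\tag{7}$$

$$6\{R_x,F\}=[R_x,A]-2\,a\wedge x,\tag{8}$$

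$$8F^2+[A,F]+\tfrac14\kappa+B=\varepsilon .\tag{9}$$

Polarizing (7) gives

$$(xy)z+(yz)x+(zx)y=\langle x,y\rangle z+\langle y,z\rangle x+\langle z,x\rangle y .\tag{10}$$

Applying (8) to $x$ and using (10) gives

$$2x(Fx)+2F(x^2)=x(ax)-\langle x,x\rangle a .\tag{11}$$

We use these to eliminate $\kappa$. Take the trace of (10) over $z$ at $y=x$; set $x=y=a$ in (10); and pair (11) with $a$. The results are

$$2\kappa=(D+4)\varepsilon+\operatorname{tr}\varepsilon-R_\tau,\qquad R_{a^2}=\langle a,a\rangle+2B-2A^2,\qquad 2R_{Fa}=\langle a,a\rangle+[A,F]-A^2 .$$

With (6) and (1) they give $\frac14\kappa=13\varepsilon+\frac18\sigma-B+2A^2-[A,F]$, so that (9) becomes

$$A^2+4F^2=-6\varepsilon-\tfrac1{16}\sigma .\tag{12}$$

In summary, $W_3$-like charges with $\nu\ne0$ correspond to solutions of (6), (7), (8) and (12) with $c_m=100$ and $\sigma\neq0$. These are equations (10), (20), (21) and (22) of [1], whose tensor $K$ equals $2\varepsilon-\frac{16}{261}$.

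## 3. The general solution

*3.1. The operator $\varepsilon$*

The main step is to show that every solution satisfies

$$\varepsilon(xy)=(\varepsilon x)y,\qquad \varepsilon^2=\mu^2\ \text{ for some }\mu\in\mathbb C .\tag{13}$$

The first identity implies the second. Put $y=x$ in (10), and compare the result of applying $\varepsilon$ with that of replacing $z$ by $\varepsilon z$. This gives $(x,z)\varepsilon^2x=(x,\varepsilon^2z)x$, so every vector is an eigenvector of $\varepsilon^2$.

For $D=1$ there is nothing more to prove. Put

$$N=(x,x),\qquad n=(x,\varepsilon x),\qquad C=(x,x^2),\qquad \Gamma(x)=x(\varepsilon x)-\varepsilon(x^2).$$

Suppose first that $D\ge3$ and that $N$ does not divide $C$. Modulo $N$ we have $xx^2=nx$ and $(x^2,x^2)=0$. Equation (10) with arguments $(x,x,x^2)$ gives

$$x^2x^2=-n\,x^2+2(\varepsilon x,x^2)\,x+2C\,\varepsilon x\pmod N .$$

Insert this into (10) with arguments $(x,x^2,x^2)$. Since $(x^2,\Gamma)=n^2-(x^2,\varepsilon(x^2))$ modulo $N$, we find

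$$2C\,\Gamma(x)=-(x^2,\Gamma(x))\,x\pmod N .\tag{14}$$

The null cone is irreducible, so $\Gamma(x)$ is proportional to $x$ everywhere on it. The factor of proportionality is a section of $\mathcal O(1)$ on a smooth quadric of positive dimension, and hence a linear form $(k,x)$. Thus $\Gamma=(k,x)x+Nk'$, and the identity $(\Gamma(x),x)=0$ gives $k'=-k$. Now (14) says that $N$ divides $3C\,(k,x)$. Hence $k=0$ and $\Gamma=0$. Polarizing $\Gamma=0$ shows that each of $(\varepsilon x,yz)$, $(\varepsilon y,zx)$, $(\varepsilon z,xy)$ is the mean of the other two. They are therefore equal, which is (13).

For $D=2$ write $N=2x_+x_-$ and $C=g_0x_+^3+g_1x_+^2x_-+g_2x_+x_-^2+g_3x_-^3$. Equation (7) says that $\partial_+C\,\partial_-C=9Nn$, so $g_0g_1=g_2g_3=0$.

- If $g_1=g_2=0$, then $\varepsilon$ is a scalar.
- If $g_0=g_2=0$ and $g_1g_3\ne0$, a boost makes $C$ proportional to $(x_++x_-)^3-(x_+-x_-)^3$. Then $V$ is an orthogonal sum of two one-dimensional ideals, and (13) holds. It holds for $g_1g_3=0$ by continuity, and likewise with $x_\pm$ exchanged.
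- The only other possibility is $g_0=g_3=0$ with $g_1g_2\neq0$.

Since $C=0$ implies $\varepsilon=0$, one case remains in all dimensions: $C=3(m,x)N$, where the null vectors $x$ with $(m,x)\ne0$ span $V$. We show that it does not occur. Here $xy=(m,x)y+(m,y)x+(x,y)m$ and $\tau=(D+2)m$. For null $x$, equation (7) gives $\langle x,x\rangle=4(m,x)^2$. Define the antisymmetric operator $F'$ by $F'x=Fx-\frac12(a,x)m+\frac12(m,x)a$. For null $x$, equation (11) becomes

$$6(m,x)F'x+2(m,F'x)\,x=4(m,a)(m,x)\,x .$$

Hence $F'=\frac12(m,a)$ on a spanning set, and antisymmetry gives $F'=0$ and $(m,a)=0$. Then (6) reads $(D+2)m=12(a,a)m$, that is, $c_m=-2$. This contradicts (1), and (13) is proved.

Assume from now on that $\varepsilon\ne0$, as is implied by $\sigma\neq0$. By (13), the product and the form $\langle\ ,\ \rangle$ are bilinear over $\mathbb C[\varepsilon]$. We claim that $F$ also commutes with $\varepsilon$. Commuting (8) with $\varepsilon$ shows that the symmetric operator $H=[\varepsilon,F]$ anticommutes with every $R_x$. Thus $(Hz,xy)$ is symmetric in $x,y$ and antisymmetric in $y,z$, so it vanishes. Products span $V$, by (7) and because $\langle x,x\rangle$ is invertible for generic $x$. Hence $H=0$.

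There are now two cases.

If $\mu\ne0$, all the data split over the eigenspaces $V_\pm$ on which $\varepsilon=\pm\mu$. One of these may be zero. Their central charges satisfy $c_++c_-=100$ and $\sigma=\mu(c_+-c_-)$. We write $W=\sqrt{2\mu}\,(W_++iW_-)$. Each $W_\pm$ then satisfies (6), (7) and (8) with $\langle\ ,\ \rangle=(\ ,\ )$, while (12) becomes

$$A^2+4F^2=\tfrac1{16}(2-c_\pm).\tag{15}$$

We study each summand separately and put $\Lambda=\mathbb C$.

If $\mu=0$, we let $\Lambda=\mathbb C\oplus\mathbb C\varepsilon$ be the ring of dual numbers. In both cases we have an algebra over $\Lambda$ with an invariant $\Lambda$-valued form, and every unit of $\Lambda$ has square and cube roots.

*3.2. Frames*

A *frame* is a triple of vectors with $e_i^2=e_i$, $\langle e_i,e_i\rangle=1$ and $e_1+e_2+e_3=0$. Then $e_ie_j=e_k$ and $\langle e_i,e_j\rangle=-\frac12$ for distinct $i,j,k$.

Suppose that the Gram determinant $\langle x,x\rangle^3-\langle x,x^2\rangle^2$ of $x$ and $x^2$ is a unit. We claim that $P=\Lambda x+\Lambda x^2$ is spanned by a frame. By (10), $x^2x^2=2\langle x,x^2\rangle x-\langle x,x\rangle x^2$. So $P$ is a subalgebra, and its multiplication operators are traceless. Choose a null basis $v_\pm$ with $\langle v_+,v_-\rangle=\frac12$. Tracelessness gives $v_+v_-=0$, whence $v_\pm^2=\lambda_\pm v_\mp$, and (7) gives $\lambda_+\lambda_-=1$. After rescaling $v_\pm$ we have $\lambda_\pm=1$. Then $e_j=\omega^jv_++\omega^{-j}v_-$, with $\omega=e^{2\pi i/3}$, is a frame. In this basis one checks that

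$$\langle x,x\rangle=\tfrac23\sum_i\langle e_i,x\rangle^2,\qquad \langle x,x^2\rangle=4\prod_i\langle e_i,x\rangle\qquad(x\in P).\tag{16}$$

On $P^\perp$, equation (10) gives $2R_{e_i}^2+R_{e_i}=1$. Thus $R_{e_i}=\frac12-\frac32\pi_i$ for symmetric projectors $\pi_i$, whose sum is the identity. We obtain an orthogonal decomposition $V=P\oplus V_1\oplus V_2\oplus V_3$. For $x\in P$, $y,y'\in V_i$, $z\in V_j$ and distinct $i,j,k$,

$$xy=-\langle e_i,x\rangle y,\qquad yy'=-\langle y,y'\rangle e_i,\qquad yz\in V_k,\qquad y(yz)=\tfrac34\langle y,y\rangle z .\tag{17}$$

The first relation restates the definition of $V_i$. For the next two, use (10) with one argument $x\in P$ and the others in $V_i$ and $V_j$, now allowing $i=j$. It shows that the $V_l$ component of the product is annihilated by $\langle e_i+e_j+e_l,x\rangle$, so this component vanishes unless $i,j,l$ are distinct. Invariance of the form gives the $P$ component. The last relation is (10) with arguments $(y,y,z)$.

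We call $V$ *generic* if $V=\Lambda e\oplus U$ orthogonally, with

$$\langle e,e\rangle=1,\qquad e^2=e,\qquad ey=-y,\qquad yy'=-\langle y,y'\rangle e\qquad(y,y'\in U).\tag{18}$$

By (17), each $P\oplus V_i$ is a generic subalgebra with $e=e_i$.

Direct substitution shows that every algebra (18) satisfies (7). It also satisfies (8) for any $a=\alpha e+a'$ with $a'\in U$, provided that $F=\frac12a\wedge e$. Indeed, both sides of (8) vanish for $x=e$, and both equal $3\,x\wedge a'$ for $x\in U$. For this $F$ one finds $A^2+4F^2=\alpha^2$.

*3.3. Diagonalizable $\varepsilon$*

Let $V$ now denote one nonzero summand $V_\pm$, with central charge $c_\pm$. We first show that it is generic. This is clear in dimension one. In higher dimensions $N$ is not a square, so $N^3\ne C^2$ and frames exist.

Suppose that $V$ is not generic. Then every frame has two nonzero spaces $V_i$. By the last relation in (17), all three are nonzero and $V_iV_j=V_k$. Take the matrix element of (8), for $x\in P$, between $y\in V_i$ and $z\in V_j$, allowing $i=j$:

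$$-6(e_i+e_j,x)(Fy,z)=(e_i-e_j,x)(a,yz).$$

For $i\ne j$ the vectors $e_i\pm e_j$ are independent. It follows that $F$ maps $P^\perp$ into $P$, and that $a$ is orthogonal to each $V_k$, so $a\in P$.

This holds for every frame. Hence $x$, $x^2$ and $a$ are linearly dependent for generic $x$, and so for all $x$. Taking $x$ to be a non-null vector of $V_i$ gives $a\in\mathbb Ce_i$ for each $i$. Thus $a=0$ and $c_\pm=\dim V\ge5$. But $F$ is singular, since $\dim P^\perp>\dim P$, so (15) gives $c_\pm=2$. This is a contradiction.

So $V$ has the form (18). Write $a=\alpha e+a'$. Equation (8) with $x=e$ shows that $(Fy,y')=0$ on $U$, so $F=f\wedge e$ with $f\in U$. Equation (11) with $x=y\in U$ reads

$$(a'-2f,y)\,y=(y,y)(a'-2f),$$

which gives $f=\frac12a'$ if $\dim U\ge2$.

If $\dim U=1$ and $a\ne0$, choose $e$ in the frame so that $\alpha\neq0$. The $U$ component of (6) is $8\alpha(2f-a')=0$, with the same conclusion. If $\dim U=1$ and $a=0$, then $c_\pm=2$ and (15) gives $F=0$. In all cases $F=\frac12a\wedge e$.

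The $e$ component of (6) says that $\dim U-12(a',a')=1-4\alpha^2$. Put $p=(e,J)$, and let $t$ be the energy-momentum tensor of $U$. Then (5) becomes

$$T_\pm=\tfrac12p^2+\alpha\partial p+t,\qquad W_\pm=\tfrac16p^3+\tfrac12\alpha\,p\partial p+\tfrac16\alpha^2\partial^2p-pt-\tfrac12\alpha\,\partial t ,\tag{19}$$

where $t$ has central charge $1-4\alpha^2$ and $c_\pm=2-16\alpha^2$. This is Romans' realization, including the one-boson case $t=0$, $c_\pm=-2$. Conversely, (19) satisfies (6), (7), (8) and (15) by the end of section 3.2.

One nonzero summand gives the critical string, and two give the noncritical string. In the second case $\sigma\ne0$ precisely when $c_\pm\ne50$.

*3.4. Nilpotent $\varepsilon$*

Now $\sigma=-12(a,\varepsilon a)\ne0$, so $\langle a,a\rangle$ is a unit. The operator $\varepsilon A$ is nilpotent and $\varepsilon F$ is antisymmetric. Pairing (6) with $\varepsilon a$ therefore gives $(\varepsilon a,a^2)=0$, that is, $\langle a,a^2\rangle\in\mathbb C\varepsilon$. Hence the background charge itself supplies a frame, which spans $P=\Lambda a+\Lambda a^2$.

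Put $\alpha_i=\langle e_i,a\rangle$. By (16), exactly one $\alpha_i$ lies in $\mathbb C\varepsilon$, say $\alpha_2$.

Apply (8) with $x=e_j$ to $y\in V_i$, where $j\neq i$. The right-hand side vanishes because $a\in P$, and we get $(R_{e_j}+\frac12)Fy=0$. The eigenvalues of $R_{e_j}$ are among $1,-1,\frac12$. So $F$ annihilates $P^\perp$ and preserves $P$.

On $V_2$ the left-hand side of (12) is now $\alpha_2^2=0$, whereas the right-hand side is invertible. Hence $V_2=0$ and $V_1V_3=0$. By (17), $\langle y,y\rangle z=0$ whenever $y$ lies in one of $V_1,V_3$ and $z$ in the other. If both spaces are nonzero, no such $\langle y,y\rangle$ is a unit, so $\varepsilon$ annihilates both.

After exchanging the labels 1 and 3 if necessary, and splitting off vectors of unit norm, we arrive at the orthogonal decomposition

$$V=P\oplus V_1\oplus V_3,\qquad V_1=\Lambda^r\oplus\mathbb C^{d_1-2r},\qquad V_3=\mathbb C^{d_3},\qquad r\,d_3=0 .\tag{20}$$

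Here $\Lambda^r$ has an orthonormal basis over $\Lambda$, and $\varepsilon$ vanishes on the summands $\mathbb C$. The product is given by (17) with $V_1V_3=0$. Taking traces gives $\tau=-\varepsilon(d_1e_1+d_3e_3)$.

Rescale $W$ so that $\alpha_1=1$ modulo $\varepsilon$. Then $\sigma=-16$. Use the orthonormal basis $e=e_1$, $w=(e_2-e_3)/\sqrt3$ of $P$, for which $ew=-w$ and $w^2=-e$. Write $a=\alpha e+\xi w$ and $F=\phi\,w\wedge e$, where $\alpha=1$ and $\xi=1/\sqrt3$ modulo $\varepsilon$. The $w$ component of (6), equation (12) on $P$, and the $e$ component of (6) read

$$8\alpha(2\phi-\xi)=\tfrac{\sqrt3}2d_3\varepsilon,\qquad \alpha^2+\xi^2-4\phi^2=1-6\varepsilon,\qquad 4(\alpha^2-\xi^2)-16\xi\phi=(\tfrac12d_3-d_1)\varepsilon .$$

They give, in turn,

$$\phi=\tfrac12\xi+\tfrac{\sqrt3}{32}d_3\varepsilon,\qquad \alpha^2=1+(\tfrac18d_3-6)\varepsilon,\qquad 12\xi^2=4\alpha^2+(d_1-d_3)\varepsilon .$$

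The solution is therefore unique:

$$\alpha_1=1+\Big(\frac{d_3}{16}-3\Big)\varepsilon,\qquad \alpha_3=-1-\Big(\frac{d_1}{16}-3\Big)\varepsilon,\qquad F=\frac13\Big(1+\frac{d_1+d_3-24}{8}\,\varepsilon\Big)\,e_1\wedge e_3 .\tag{21}$$

We denote the data (20) and (21) by $\mathcal G(d_1,d_3,r)$. It remains to check that they satisfy all the equations.

- *Central charge.* The number $(a,a)$ is the coefficient of $\varepsilon$ in $\alpha^2+\xi^2$, namely $\frac1{12}(d_1+d_3)-8$. Since $D=4+d_1+d_3$, we get $c_m=100$.
- *Equations (6) and (12).* Equation (6), and (12) on $P$, hold by construction. On $V_i$, equation (12) requires $\alpha_i^2=1-6\varepsilon$. This holds because $d_3\varepsilon V_1=0$ and $\varepsilon V_3=0$.
- *Equation (7).* Its polarization (10) holds on each generic subalgebra $P\oplus V_i$. Otherwise one argument can be taken in $V_1$ and another in $V_3$. Then $r=0$, the form takes values in $\mathbb C\varepsilon$ on these spaces, and both sides vanish.
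- *Equation (8).* From (21), $F=\frac12a\wedge e_i+\delta_i\,e_1\wedge e_3$ for $i=1,3$, where $\delta_1=\frac1{16}d_3\varepsilon$ and $\delta_3=\frac1{16}d_1\varepsilon$. The second term anticommutes with $R_x$ for $x\in P$, since $R_x$ is traceless on $P$. It also does so for $x\in V_i$, since $\delta_ix=0$. So (8) holds on each $P\oplus V_i$ by section 3.2. For $x\in V_i$, both sides of (8) vanish on the other space $V_j$.

Thus every $\mathcal G(d_1,d_3,r)$ defines a nilpotent charge, with $\nu=-174$ by (4). The rank $r+2$ of $\varepsilon$ and the unordered pair $\{d_1,d_3\}$ are invariants, and $\mathcal G(d_1,d_3,0)$ is equivalent to $\mathcal G(d_3,d_1,0)$ under $W\to-W$. For each $D\geq4$ there are therefore $\lfloor D/2\rfloor-1$ solutions with $r=0$ and $\lfloor D/2\rfloor-2$ with $r>0$.

As an illustration we write out $\mathcal G(d,0,0)$. Take four currents whose only singular OPEs are $p(z)\tilde p(w)\sim q(z)\tilde q(w)\sim(z-w)^{-2}$. Let $T_d$ be the energy-momentum tensor of $d$ further bosons without background charge, and put

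$$M=\tfrac16q^2+\tfrac13\partial q,\qquad t=q\tilde q+\partial\tilde q+(\tfrac d{24}-1)\partial q+T_d .$$

Then $t$ has central charge 26, and

$$\begin{aligned}T&=p\tilde p+\partial\tilde p-3\partial p+t,\\
W&=\tfrac12p^2\tilde p+\tfrac12\partial(p\tilde p)-\tfrac32p\partial p+\tfrac16\partial^2\tilde p-\partial^2p-pt-\tilde pM-\tfrac12\partial t+\tfrac32\partial M .\end{aligned}\tag{22}$$

*3.5. The classification and the magic realizations*

We have proved the following.

**Theorem.** *Every $W_3$-like charge is conjugate to one with $Q_1=\oint\gamma W$, for a unique primary $W$. The pairs $(T,W)$ with $\nu\ne0$ that arise are, up to orthogonal transformations and rescalings of $W$, precisely:*

*(i) the realizations (19) with central charge 100;*

*(ii) the pairs $(T_++T_-,\,W_++iW_-)$ formed from two realizations (19), with $c_++c_-=100$ and $c_\pm\ne50$;*

*(iii) the solutions $\mathcal G(d_1,d_3,r)$, of which there are $2\lfloor D/2\rfloor-3$ for each $D\ge4$.*

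*The three cases are disjoint: $\varepsilon$ is a scalar in (i), has two distinct eigenvalues in (ii), and is nonzero and nilpotent in (iii).*

In every case the cubic form $C$ is, modulo $N$, the product of a linear and a quadratic form. To see this, note that a generic algebra has $\langle x,x^2\rangle=4s^3-3s\langle x,x\rangle$, where $s=\langle e,x\rangle$. The following identities hold modulo $N$.

- In case (i), $C=4s^3$.
- In case (ii), $C=4(s_+^3+is_-^3)-3(s_+-is_-)N_+$, where $N_+$ is the norm on $V_+$. This is divisible by $s_+-is_-$.
- In case (iii) with $d_3=0$, write $s=s_0+\varepsilon s_1$. Then $C=3s_1(4s_0^2-n)$.
- In case (iii) with $r=0$, put $p_i=(e_i,\varepsilon x)$. By (16) and (17), $C+3p_1N$ vanishes when $p_1=p_3$, so it is divisible by $p_1-p_3$.

The conjugations of section 2.1 change $C$ only by multiples of $N$. So the factorization holds for the $\gamma JJJ$ term of the original charge as well.

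It follows that *there is no nondegenerate subspace of $V$ on which this term restricts to a magic cubic.* Suppose there were, and work on that subspace. The connected symmetry group of the magic cubic acts irreducibly on it. So $N$ does not divide $C$, since the quotient would be an invariant linear form. The factorization then makes a hyperplane section of the null cone an irreducible component of $\{C=N=0\}$. A connected group preserves each component, and hence would preserve the hyperplane. This contradicts irreducibility.

## 4. Conclusions

The theorem settles the problem posed in [1]. It also excludes the magic realizations in the presence of any number of extra bosons, with arbitrary mixing and arbitrary ghost-dependent corrections in positive degree.

The known solutions turn out not to exhaust the equations. Family (iii) lies outside the noncritical Ansatz of [1], because its tensor $K$ cannot be diagonalized. In case (ii), normalized to $\sigma=-16$, one has $c_\pm=50\mp8/\mu$. The new solutions, which have $\mu=0$, therefore sit where the two central charges become infinite.

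They also need two times. If the metric and the cubic coupling are real, then so is $\varepsilon$, and in case (iii) its image is a totally null subspace of dimension at least two. For real cubic couplings in Euclidean or Lorentzian signature, the critical and noncritical strings are therefore the only ones. The currents (22) are real in signature $(d+2,2)$.

The assumption $\nu\ne0$, which is also made in [1], cannot simply be dropped. Any cubic polynomial in mutually null currents orthogonal to $a$ is a primary field with regular self-OPE, and so defines a nilpotent charge. Our argument does show that a charge with $\nu=0$ is either a noncritical string with $c_\pm=50$, or has $\varepsilon^2=0$ and $(a,\varepsilon a)=0$.

We have not considered currents containing vertex operators, and we have not computed the BRST cohomology of family (iii). Whether these theories also reduce to special bosonic strings remains open.

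## References

[1] J.M. Figueroa-O'Farrill, C.M. Hull, L. Palacios and E. Ramos, *Generalized $W_3$ strings from free fields*, hep-th/9409129.

[2] J. Thierry-Mieg, Phys. Lett. B197 (1987) 368.

[3] L.J. Romans, Nucl. Phys. B352 (1991) 829.

[4] M. Bershadsky, W. Lerche, D. Nemeschansky and N.P. Warner, *A BRST operator for non-critical W-strings*, hep-th/9207067.

[5] E. Bergshoeff, A. Sevrin and X. Shen, *A derivation of the BRST operator for non-critical W-strings*, hep-th/9209037.

[6] C.M. Hull, Phys. Lett. B240 (1990) 110.

[7] N. Mohammedi, Mod. Phys. Lett. A6 (1991) 2977.

[8] J.M. Figueroa-O'Farrill, *A comment on the magical realizations of $W_3$*, hep-th/9401108.

[9] *Quantum inconsistency of $W_3$-gravity models associated with magical Jordan algebras*, hep-th/9411167.

[10] H. Lu, C.N. Pope, K. Thielemans, X.J. Wang and K.-W. Xu, *Quantising higher-spin string theories*, hep-th/9410005.

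[11] H. Afshar, A. Bagchi, R. Fareghbal, D. Grumiller and J. Rosseel, Phys. Rev. Lett. 111 (2013) 121603.

[12] J. Rasmussen and C. Raymond, *Galilean contractions of W-algebras*, arXiv:1701.04437.

[13] N. Banerjee, D.P. Jatkar, S. Mukhi and T. Neogi, *Free-field realisations of the BMS$_3$ algebra and its extensions*, arXiv:1512.06240.

[14] G. Radobolja, *Galilean $W_3$ algebra*, arXiv:2102.01518.

[15] V.G. Tkachev, *A generalization of Cartan's theorem on isoparametric cubics*, arXiv:1001.2387; *A Jordan algebra approach to the cubic eiconal equation*, arXiv:1211.7223.
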